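\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}

\title{A short route to the heat kernel asymptotics at generic cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barilari, Boscain, Charlot and Neel showed that, for a generic Riemannian metric in dimension at most 5, a minimizing geodesic can only end at a singularity of type $A_3$ or $A_5$ of the exponential map. They also computed the small-time behavior of the (sub)-Riemannian heat kernel at conjugate points of corank one. We derive both results from one identity and Taylor's formula, and we correct an exponent and a remainder term. As a complement, we prove the genericity statement without the classification of Lagrangian singularities.
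\end{abstract}

{\small\noindent\textbf{MSC classes}: 53C17, 57R45, 58J35.\\
\textbf{Keywords}: heat kernel, cut locus, exponential map, generic metrics.}

\section{Introduction}

Consider a complete Riemannian or sub-Riemannian manifold $M$ of dimension $n$, with distance $d$ and a smooth volume $\mu$. Denote by $p_t$ the heat kernel of $\operatorname{div}_\mu\nabla$. Fix two distinct points $q_1,q_2$ and put $R=d(q_1,q_2)$.

Away from the cut locus and from abnormal minimizers, $p_t(q_1,q_2)$ behaves like $Ct^{-n/2}e^{-R^2/4t}$ as $t\to0$ \cite{BA}. Molchanov \cite{Mol} treated Riemannian cut points by splitting the geodesics in half, which leads to a Laplace integral. Barilari, Boscain and Neel \cite{BBN} extended the method to sub-Riemannian manifolds, and showed that the power of $t$ changes exactly when some minimizer is conjugate. The power for generic low-dimensional structures was then found by Barilari, Boscain, Charlot and Neel \cite{BBCN}. Their answer rests on two theorems:\footnote{Numbers, and the corrections below, refer to the arXiv version of October 2013.}
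\begin{itemize}
\item[(i)] a description of the generic singularities met by minimizers \cite[Theorem 5]{BBCN};
\item[(ii)] the heat kernel asymptotics at singularities of corank one \cite[Theorem 9]{BBCN}.
\end{itemize}
The purpose of this note is to give simpler proofs of both. These are Theorems \ref{t:main} and \ref{t:heat} below, proved in Sections \ref{s:lemmas}--\ref{s:heat}. Section \ref{s:direct} is a complement, on which these proofs do not depend.

\subsection{The Riemannian case}

Let $\mathcal G$ be the space of complete metrics on $M$, with the Whitney $C^\infty$ topology, and let $\Exp_q$ be the exponential map at $q$. The starting point of \cite{BBCN} is the following classical result, which combines Arnol'd's classification \cite{AGV} with work of Weinstein, Wall, Klok, and Janeczko and Mostowski \cite{We,Wa,Kl,JM}.

\begin{theorem}\label{t:list}
Let $n\le5$ and $q_1\in M$. For a generic metric, every singular germ of $\Exp_{q_1}$ is, in suitable coordinates on source and target, the product of an identity map with one of the maps
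\begin{align*}
A_m:&\quad (x^m+x^{m-2}y_{m-2}+\dots+xy_1,\ y_1,\dots,y_{m-2}),\qquad 2\le m\le 6,\\
D_4^\pm:&\quad (x^2\pm y^2+xz,\ xy,\ z),\\
D_5^\pm:&\quad (\pm x^3+y^2+x^2z+xt,\ xy,\ z,t),\\
D_6^\pm:&\quad (\pm x^4+y^2+x^3z+x^2t+xu,\ xy,\ z,t,u),\\
E_6^\pm:&\quad (x^2+xyz+ty+ux,\ \pm y^3+x^2z+tx,\ z,t,u).
\end{align*}
\end{theorem}

A geodesic $\Exp_{q_1}(tv)$, $0\le t\le1$, is called \emph{$A_m$-conjugate} if the germ of $\Exp_{q_1}$ at $v$ is $A_m$.

\begin{theorem}\label{t:main}
For any complete metric, a singularity from the above list that occurs at the end of a minimizing geodesic is $A_3$ or $A_5$. Hence, for $n\le5$ and a generic metric, every minimizing geodesic from $q_1$ is non-conjugate, $A_3$-conjugate or $A_5$-conjugate.
\end{theorem}

In \cite{BBCN}, Theorem \ref{t:list} is quoted for an open and dense subset of $\mathcal G$; other accounts, such as \cite{An}, speak of a residual set. As in \cite{BBCN}, the second assertion of Theorem \ref{t:main} holds on the very set that Theorem \ref{t:list} provides.

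\begin{corollary}\label{c:riem}
Let $n\le 5$. For a generic metric and every $q_2\ne q_1$ there is $C>0$ such that
\begin{equation}\label{e:shape}
p_t(q_1,q_2)=\frac{C+O(t^{\kappa})}{t^{n/2+\alpha}}\,e^{-R^2/4t},
\end{equation}
where $\alpha$ and $\kappa$ depend on the minimizers from $q_1$ to $q_2$ as follows.
\begin{itemize}
\item[(i)] If none is conjugate, then $\alpha=0$ and $\kappa=1$.
\item[(ii)] If one is $A_3$-conjugate and none is $A_5$-conjugate, then $\alpha=1/4$. Here $\kappa=1/2$ if all of them are conjugate, and $\kappa=1/4$ otherwise.
\item[(iii)] If one is $A_5$-conjugate, then $\alpha=1/3$. Here $\kappa=1/3$ if none is $A_3$-conjugate, and $\kappa=1/12$ otherwise. (Theorem \ref{t:direct} excludes the latter case generically.)
\end{itemize}
\end{corollary}

In case (iii), \cite[Corollary 6]{BBCN} prints $\alpha=1/6$. This is a slip, since Theorem 9 of that paper also gives $1/3$. For the remainders, see Remark \ref{r:rem}.

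\subsection{The sub-Riemannian case}

Take a generic 3D contact structure and any $q_1$, or a generic 4D quasi-contact structure and $q_1$ outside a stratified set of codimension one. The local study of these structures \cite{Ag,EGK,Ch}, summarized in \cite[Section 1.2]{BBCN}, shows that the minimizers from $q_1$ to nearby points are strongly normal, and are either non-conjugate or $A_3$-conjugate. The second kind occurs arbitrarily close to $q_1$.

\begin{corollary}\label{c:sr}
In these two situations, for $q_2\ne q_1$ close to $q_1$, formula \eqref{e:shape} holds as in case (i) or (ii) of Corollary \ref{c:riem}. Case (ii) occurs arbitrarily close to $q_1$, and there $n/2+\alpha$ equals $7/4$ and $9/4$, respectively.
\end{corollary}

\subsection{Techniques}

Say that a minimizer has \emph{type $1$} if it is non-conjugate. Say that it has \emph{type $m\ge2$} if, at its initial covector, $\Exp_{q_1}$ has corank one and $m$ is the largest finite order to which $\Exp_{q_1}-q_2$ vanishes along a regular curve. This is ``type $(1,m)$'' in \cite{BBCN}.

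\begin{theorem}\label{t:heat}
Let $M$ be a complete (sub)-Riemannian manifold. Assume that every minimizer from $q_1$ to $q_2$ is strongly normal and has a type. Then there are finitely many minimizers, their types $m_1,\dots,m_N$ are odd, and there are constants $C_i>0$ such that
\[
p_t(q_1,q_2)=e^{-R^2/4t}\sum_{i=1}^N\frac{C_i+O\big(t^{2/(m_i+1)}\big)}{t^{\frac{n+1}2-\frac1{m_i+1}}}.
\]
\end{theorem}

\begin{remark}\label{r:rem}
Let $\ell=\max m_i$. Relative to the leading term, a minimizer of type $m<\ell$ contributes a positive multiple of $t^{\frac1{m+1}-\frac1{\ell+1}}$. Therefore the formula of \cite[Theorem 9]{BBCN},
\[
p_t(q_1,q_2)=\frac{C+O\big(t^{2/(\ell+1)}\big)}{t^{\frac{n+1}2-\frac1{\ell+1}}}\,e^{-R^2/4t},
\]
holds if and only if every $m_i<\ell$ satisfies $3(m_i+1)\le\ell+1$, for instance when all the types are equal. This condition is missing in \cite{BBCN}. Theorem \ref{t:heat} gives their leading term in all cases, and their remainder whenever it is correct.
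\end{remark}

Like \cite{Mol,BBN,BBCN}, we work with the hinged energy function $h$ near the midpoint of a minimizer. The idea that the minimality of $h$ restricts the singularities of $\Exp_{q_1}$ is that of \cite{BBCN}. There it is carried out with the Gromoll--Meyer splitting lemma, the comparison of ranks in \cite[Theorem 24]{BBN}, two lemmas on normal forms of $h$, and the Estrada--Kanwal expansion of Laplace integrals. The complete expansions of Neel and Sacchelli \cite{NS} for $A$-type singularities also start from a normal form of $h$.

We use none of these tools. Instead we observe that, near the midpoint,
\[
\Exp_{q_1}-q_2=(\text{invertible matrix})\cdot\nabla h .
\]
This sharpens the comparison of orders along curves made in \cite{BBN,BBCN}, and it is proved by subtracting two equations. Since it holds in all coordinates, we can work in coordinates suited to $\Exp_{q_1}$, and $h$ never has to be normalized. Theorem \ref{t:main} then follows by looking at one coordinate axis. Theorem \ref{t:heat} follows from the usual quasi-homogeneous rescaling of a Laplace integral, and its remainder comes from a symmetry.

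\subsection{A complementary result}

Theorem \ref{t:list} is by far the deepest ingredient of Theorem \ref{t:main}. For minimizing geodesics it can be replaced by Sard's theorem and Morin's normal form.

\begin{theorem}\label{t:direct}
Let $n\le5$, $q_1\in M$, and $Z\subset M$. Let $\mathcal O_Z\subset\mathcal G$ be the set of metrics such that, for all $q_2\in Z$:
\begin{itemize}
\item[(a)] every minimizer from $q_1$ to $q_2$ is non-conjugate, $A_3$-conjugate or $A_5$-conjugate;
\item[(b)] if one of them is $A_5$-conjugate, then no other is conjugate.
\end{itemize}
Then $\mathcal O_M$ is dense, and $\mathcal O_Z$ is open for compact $Z$. In particular $\mathcal O_M$ is a dense $G_\delta$, and it is open and dense when $M$ is compact.
\end{theorem}

This argument does not give openness of $\mathcal O_M$ for non-compact $M$. The closest earlier work is Buchner's classification of generic cut loci of compact manifolds of dimension at most 6 \cite{Bu1,Bu2}, obtained by transversality for the energy of paths. Transversality for families of distance functions is also a classical device; see \cite{Wa}. What shortens the proof here is an explicit perturbation of the metric on which the generating function depends affinely.

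\section{(Sub)-Riemannian geometry}\label{s:facts}

We refer to \cite{ABB} for the definitions. Let $H$ be the Hamiltonian, equal to half the squared norm on covectors. Then $\Exp_q=\pi\circ e^{\vec H}$ on $T_q^*M$, and $\pi(e^{t\vec H}\lambda)=\Exp_q(t\lambda)$. A minimizer is \emph{strongly normal} if none of its non-trivial arcs is abnormal; this is automatic in the Riemannian case.

Throughout Sections \ref{s:facts}--\ref{s:heat}, all minimizers from $q_1$ to $q_2$ are strongly normal. Put
\[
f_i=\tfrac12d^2(q_i,\cdot),\qquad h=f_1+f_2-R^2/4 .
\]
By the triangle inequality, $h\ge0$, and $h$ vanishes exactly on the compact set $\Gamma$ of midpoints of minimizers. Let $\gamma$ be a minimizer, with midpoint $z_0$. We use three standard facts.

\begin{itemize}
\item[(G)] \cite[Chapters 8 and 11]{ABB}. Each half of $\gamma$ is the only minimizer between its endpoints, and is non-conjugate in both directions. Near $z_0$, the function $f_i$ is smooth and there is a unique minimizer $[0,1]\to M$ from $q_i$ to $z$. Its final covector is $d_zf_i$, and its initial covector, as a function of $z$, is a smooth local inverse of $\Exp_{q_i}$.
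\item[(B)] (Ben Arous \cite{BA}.) Uniformly for $z$ near $z_0$, one has $p_t(q_i,z)=t^{-n/2}e^{-f_i(z)/2t}(c_i(z)+O(t))$, with $c_i$ smooth and positive.
\item[(L)] (L\'eandre \cite{Le}.) Uniformly on compact subsets of $M\times M$, one has $4t\log p_t\le -d^2+o(1)$.
\end{itemize}
For (B) and (L) on arbitrary complete manifolds, see \cite{NS}. These facts hold for rank-varying structures too, and so does Theorem \ref{t:heat}.

\section{Technical lemmas}\label{s:lemmas}

Let $\lambda(z)$ be the initial covector in (G) for $i=1$, and set
\[
\Psi(z)=\Exp_{q_1}(2\lambda(z)).
\]
Since $z\mapsto2\lambda(z)$ is a local diffeomorphism, $\Psi$ is the germ of $\Exp_{q_1}$ at the initial covector of $\gamma$, up to a change of coordinates on the source.

\begin{lemma}\label{l:id}
In any coordinates centered at $z_0$ and at $q_2$,
\[
\Psi(z)=U(z)\,\nabla h(z),
\]
where $U$ is a smooth invertible matrix and $\nabla h$ is the vector of partial derivatives of $h$.
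\end{lemma}

\begin{proof}
Prolong the minimizer from $q_1$ to $z$ for one more unit of time, and run the minimizer from $q_2$ to $z$ backwards. By (G), this gives
\[
\Exp_z(d_zf_1)=\Psi(z),\qquad \Exp_z(-d_zf_2)=q_2 .
\]
The two covectors differ by $d_zh$. Subtracting, we get the identity with
\[
U(z)=\int_0^1D\Exp_z(-d_zf_2+\tau\,d_zh)\,d\tau .
\]
At $z_0$ we have $dh=0$, so $U(z_0)=D\Exp_{z_0}(-d_{z_0}f_2)$. This is invertible because the second half of $\gamma$ is non-conjugate.
\end{proof}

In particular $D_0\Psi=U(0)B$, where $B\ge0$ is the Hessian of $h$ at $0$.

\begin{lemma}\label{l:axis}
Suppose that, for some vector $e$ and some $m\ge2$,
\begin{equation}\label{e:axis}
\Psi(se)=s^mw+O(s^{m+1}),\qquad w\notin\im D_0\Psi .
\end{equation}
Then $m\ne2$. If moreover $\Psi$ has corank one, then $m$ is odd and $h(se)=cs^{m+1}+O(s^{m+2})$ with $c>0$.
\end{lemma}

\begin{proof}
Let $K=\ker B$. By Lemma \ref{l:id}, $\nabla h(se)=s^mv+O(s^{m+1})$ with $v\notin\im B=K^\perp$. In particular $e\in K$.

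Since $h\ge0$, the cubic term $h_3$ of its Taylor series vanishes on $K$. Hence $\nabla h_3(e)\in K^\perp$. If $m=2$ then $v=\nabla h_3(e)$, a contradiction.

If $K=\R e$, then $c=\langle v,e\rangle/(m+1)\neq0$, and integration gives $h(se)=cs^{m+1}+O(s^{m+2})$. As $h\ge0$, $m$ is odd and $c>0$.
\end{proof}

\begin{lemma}\label{l:laplace}
If $\gamma$ has type $m$, then $m$ is odd and $z_0$ is isolated in $\Gamma$. For every smooth $a$ supported close enough to $z_0$ with $a(z_0)>0$, there is $C>0$ such that
\[
\int a\,e^{-h/t}\,d\mu=t^{\frac{n-1}2+\frac1{m+1}}\Big(C+O\big(t^{\frac2{m+1}}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $m\ge2$ first. Choose coordinates $x=(y,s)\in\R^{n-1}\times\R$ in which a curve of maximal order is the $s$-axis $\R e$. Then \eqref{e:axis} holds. Indeed, if $w=D_0\Psi\,\xi$, then $\Psi(se-s^m\xi)=O(s^{m+1})$. After adding to this curve, if necessary, a term $s^{m+1}\eta$ with $D_0\Psi\,\eta\ne0$, its image has order exactly $m+1$, against maximality.

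So Lemma \ref{l:axis} applies, and $m+1=2k$ with $k\ge2$. By Lemma \ref{l:id}, $\nabla h(0,s)=O(s^m)$. Taylor's formula in $y$ now gives
\[
h(y,s)=P(y,s)+O\big(|s|^{2k+1}+|y||s|^{2k-1}+|y|^2|s|+|y|^3\big),\qquad P(y,s)=Q(y)+cs^{2k}.
\]
The quadratic form $Q$ is positive definite, because $B\geq 0$ and $\ker B=\R e$. With $\delta_\eps(y,s)=(\eps^ky,\eps s)$, it follows that, locally uniformly in $x$,
\begin{equation}\label{e:scale}
h(\delta_\eps x)=\eps^{2k}P(x)+O(\eps^{2k+1}).
\end{equation}
For $m=1$ the matrix $B$ is invertible, and \eqref{e:scale} holds with $k=1$ and $P(x)=\frac12\langle Bx,x\rangle$. In both cases, \eqref{e:scale} on the compact set $\{P=1\}$ shows that $h\ge P/2$ near $0$. Thus $z_0$ is isolated in $\Gamma$.

Take $a$ supported where $h\ge P/2$, and absorb the density of $\mu$ into $a$. Modify $h$ away from the support of $a$ so that $h\in C_c^\infty(\R^n)$. For $t=\eps^{2k}$ and $\eps>0$, the integral equals $\eps^{k(n-1)+1}I(\eps)$, where
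\[
I(\eps)=\int_{\R^n}a(\delta_\eps x)\,e^{-\psi(\eps,x)}\,dx,\qquad \psi(\eps,x)=\eps^{-2k}h(\delta_\eps x).
\]
By \eqref{e:scale} and Taylor's formula with integral remainder, $\psi$ is smooth for $|\eps|\le1$, and $\psi(0,\cdot)=P$. The $\eps$-derivatives of $\psi$ and of $a(\delta_\eps x)$ grow at most polynomially in $x$, and $\psi\ge P/2$ on the support of the integrand. Hence $I$ is smooth. The substitution $x\mapsto\delta_{-1}x$ shows that $I$ is even. Therefore $I(\eps)=a(0)\int e^{-P}dx+O(\eps^2)$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Choose coordinates in which $\Psi$ is one of the listed maps. Its first component has no linear term, so $e_1=(1,0,\dots,0)\notin\im D_0\Psi$.

The restriction of a map $D^\pm_j$ to the $y$-axis, or of $E_6^\pm$ to the $x$-axis, is $s\mapsto\pm s^2e_1$. Lemma \ref{l:axis} forbids this. The map $A_m$ has corank one, and its restriction to the $x$-axis is $s\mapsto s^me_1$. So $m$ is odd, by the same lemma. Only $A_3$ and $A_5$ remain. \qed

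\section{Proof of Theorem \ref{t:heat} and of Corollaries \ref{c:riem} and \ref{c:sr}}\label{s:heat}

\begin{proof}[Proof of Theorem \ref{t:heat}]
By Lemma \ref{l:laplace}, the types are odd and the compact set $\Gamma$ is finite. By (G), a minimizer is determined by its midpoint. Choose cutoff functions $\chi_1,\dots,\chi_N$ with values in $[0,1]$ and small disjoint supports, each equal to $1$ near one midpoint. Following Molchanov, insert them in
\[
p_t(q_1,q_2)=\int_M p_{t/2}(q_1,z)\,p_{t/2}(z,q_2)\,\mu(dz).
\]
By (B), the part carried by $\chi_i$ is
\[
(2/t)^n\,e^{-R^2/4t}\,(1+O(t))\int\chi_i\,c_1c_2\,e^{-h/t}\,d\mu .
\]
By Lemma \ref{l:laplace}, this is the $i$-th term of the statement.

It remains to see that the part carried by $\chi_0=1-\sum_{i\geq 1}\chi_i$ is $O(e^{-R^2/4t-\eta/t})$ for some $\eta>0$. Let $W$ be the compact ball of radius $R$ about $q_2$. On $W\cap\operatorname{supp}\chi_0$ the function $h$ has a positive lower bound, so (L) gives the estimate there. For $z\notin W$ and small $t$, the strong Markov property at the first hit of $W$, together with (L), gives
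\[
p_{t/2}(z,q_2)\le\sup_{s\le t/2,\ z'\in\partial W}p_s(z',q_2)\le e^{-R^2/3t}.
\]
Since $\int p_{t/2}(q_1,\cdot)\,d\mu\le1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:riem} and \ref{c:sr}]
An $A_m$-conjugate minimizer has type $m$. Indeed, the image of the $x$-axis has order $m$. If the image of a regular curve had higher order, all coordinates of the curve other than $x$ would be $O(s^{m+1})$. Then $x'(0)\ne0$, and the first component of the image would have order $m$, a contradiction.

So only the types $1,3,5$ occur. In Theorem \ref{t:heat} they contribute $t^{-n/2}$, $t^{-n/2-1/4}$ and $t^{-n/2-1/3}$, with relative errors $O(t)$, $O(t^{1/2})$ and $O(t^{1/3})$. Adding the contributions gives the stated values of $\alpha$ and $\kappa$.
\end{proof}

\section{Proof of the complementary result}\label{s:direct}

We may assume $n\ge2$. The only result from singularity theory that we need is Morin's theorem \cite{Mor}, \cite[Chapter VII]{GG}:
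\begin{itemize}
\item[(M)] A germ $(s,q')\mapsto(f(s,q'),q')$ of a map $\R^n\to\R^n$ is $A_m$ if, at the base point, the functions $\partial_sf,\dots,\partial_s^{m-1}f$ vanish and have independent differentials, and $\partial_s^mf\ne0$.
\end{itemize}
We also use Sard's theorem in the following form. If the derivative of a smooth map $J(x,u)$ with respect to $u$ is surjective, then $0$ is a regular value of $J(\cdot,u)$ for almost every $u$. In particular $J(\cdot,u)$ then has no zero if there are more equations than variables $x$.

\medskip
\emph{Step 1: the perturbation.} Fix $g\in\mathcal G$ and let $r=d(q_1,\cdot)$. Take $\rho>0$ with $3\rho$ less than the injectivity radius at $q_1$, and let $S=\{r=\rho\}$. Let $\mathcal P$ be the space of restrictions to $S$ of polynomials of degree at most $15$ in normal coordinates. By Hermite interpolation, elements of $\mathcal P$ have arbitrary $7$-jets at any two distinct points of $S$.

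For small $u\in\mathcal P$, the method of characteristics solves
\[
|dr_u|_g=1,\qquad r_u|_S=\rho+u
\]
on $\{\rho/3\le r\le2\rho\}$, smoothly in $u$ and with $r_0=r$. Let $\chi$ be a smooth function equal to $0$ on $\{r\le\rho/2\}$ and to $1$ on $\{r\ge2\rho/3\}$. On $\{0<r\le 2\rho\}$ set
\[
\tilde r_u=r+\chi\,(r_u-r),\qquad g_u=|d\tilde r_u|_g^2\;g .
\]
Then $g_u=g$ outside $\{\rho/2\le r\le2\rho/3\}$. So $g_u$ extends to a complete metric on $M$, and $g_u\to g$ in $\mathcal G$ as $u\to0$.

By construction $|d\tilde r_u|_{g_u}=1$. Hence, for small $u$, the gradient lines of $\tilde r_u$ are the $g_u$-geodesics from $q_1$, and they cross $S$ outwards. Up to $S$ they are unique, non-conjugate minimizers, and they reach $\theta\in S$ with length $\rho+u(\theta)$. We shall show that $g_u\in\mathcal O_M$ for almost every small $u$, which proves density.

\medskip
\emph{Step 2: the generating function.} A conjugate $g_u$-minimizer from $q_1$ crosses $S$ once, at a point $\theta_0$, and continues as a $g$-geodesic to its endpoint $q_2$. This last arc is a proper part of a minimizer, so it is non-conjugate. Hence, for $(\theta,q)\in S\times M$ near $(\theta_0,q_2)$, we can solve $\exp^g_\theta w=q$ for $w\in T_\theta M$ near the initial vector of the arc, and $(\theta,w)$ serve as local coordinates on $S\times M$. Put
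\[
\Phi(\theta,q,u)=u(\theta)+L(\theta,q),\qquad L(\theta,q)=|w| .
\]
The local function $L$ does not depend on $u$, and countably many such functions cover all cases.

The number $\rho+\Phi$ is the $g_u$-length of a broken geodesic from $q_1$ to $q$. So $\theta_0$ is a local minimum of $\Phi(\cdot,q_2,u)$. By the first variation formula, $\partial_\theta\Phi$ is the tangential part of $\nabla r_u(\theta)-w/|w|$. Both unit vectors point outwards. So $\partial_\theta\Phi$ is a submersion, and it vanishes exactly when the geodesic is unbroken. It follows that the germ of the exponential map of $g_u$ is equivalent to the projection
\begin{equation}\label{e:proj}
\{\partial_\theta\Phi=0\}\longrightarrow M,\qquad(\theta,q)\mapsto q .
\end{equation}
Its corank is that of the Hessian $\partial_\theta^2\Phi$.

\medskip
\emph{Step 3: corank at least two.} Work in a chart of $S$, and suppose that the kernel of the Hessian contains a plane $\Pi$. Because $\theta_0$ is a minimum,
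\[
\partial_\theta\Phi=0,\qquad\partial_\theta^2\Phi(\Pi,\cdot)=0,\qquad\partial_\theta^3\Phi|_\Pi=0 .
\]
These are $(n-1)+(2n-3)+4=3n$ independent affine equations on $u$. The variables $(\theta,q,\Pi)$ range over a manifold of dimension $(n-1)+n+2(n-3)=4n-7<3n$. So there is no solution for almost every $u$.

\medskip
\emph{Step 4: corank one.} Choose coordinates $\theta=(y,s)$ with $\partial_y^2\Phi$ invertible, and solve $\partial_y\Phi=0$ locally for $y=y(s,q,u)$. Let $\varphi(s,q,u)$ be the resulting value of $\Phi$. Again countably many such functions suffice. Since $\partial_y\Phi=0$, the derivative of $\varphi$ in a direction $\dot u\in\mathcal P$ is $\dot u(y(s,q,u),s)$. Thus
\[
J_j=(\partial_s\varphi,\dots,\partial_s^j\varphi),\qquad j\le n+2\le7,
\]
has a surjective derivative with respect to $u$. Fix $u$ outside a null set, so that $0$ is a regular value of each $J_j$ as a function of the $n+1$ variables $(s,q)$. Then $J_{n+2}$ has no zero.

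At our minimizer, $\partial_s\varphi$ therefore vanishes in $s$ to a finite order $m\le n+1\le6$. The minimum is degenerate, so $m$ is $3$ or $5$. As $\partial_s^2\varphi=0$ and $d(\partial_s\varphi)\ne0$, we can number the coordinates $q=(q^1,q')$ so that $\partial_s\varphi$ is a non-vanishing multiple of $q^1-f(s,q')$, for some smooth $f$. Then \eqref{e:proj} is the map $(s,q')\mapsto(f,q')$. By the Leibniz rule, $\partial_s^mf\ne0$, and $J_m$ is an invertible triangular matrix times
\[
(q^1-f,\ \partial_sf,\dots,\partial_s^{m-1}f).
\]
Since $J_m$ has a regular zero at our point, (M) shows that the minimizer is $A_m$-conjugate. This proves (a).

If (b) fails, we have two such functions $\varphi,\varphi'$, at distinct points of $S$, with $\varphi=\varphi'$, $J_5=0$ and $J_3'=0$. These nine equations have a surjective derivative with respect to $u$, and they involve only $n+2\le7$ variables $(s,s',q)$. For almost every $u$ they have no solution.

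\medskip
\emph{Step 5: openness.} Let $Z$ be compact, and suppose that $g\in\mathcal O_Z$ is not an interior point. Then there are metrics $g_j\notin\mathcal O_Z$ with $g/2\le g_j\le2g$ that converge smoothly to $g$ on compact sets. Along a subsequence, the initial vectors of $g_j$-minimizers ending in $Z$ converge to initial vectors of $g$-minimizers ending in $Z$.

Near a regular limit vector, the exponential map of $g_j$ is regular for large $j$. Near a limit vector of type $A_m$, with $m\in\{3,5\}$, it can be written on a fixed box as $(f_j(s,q'),q')$, where $f_j$ converges smoothly to the normal form. On a small box, $\partial_s^mf_j\ne0$ and the differentials of $\partial_sf_j,\dots,\partial_s^{m-1}f_j$ are independent. By (M), all singularities in the box are $A_{m'}$ with $m'\le m$. On a minimizer $m'$ is odd, by Lemma \ref{l:axis}. So $g_j$ satisfies (a) for large $j$.

Hence $g_j$ violates (b). The two offending minimizers converge to an $A_5$-conjugate minimizer and a conjugate minimizer of $g$ with the same endpoint, and these coincide because $g$ satisfies (b). So some equation $f_j(s,q')=q^1$ has at least $5+3$ roots $s$ in the box, counted with multiplicity. As $\partial_s^5f_j\ne0$, this contradicts Rolle's theorem. \qed

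{\small
\begin{thebibliography}{99}

\bibitem{Ag} A. Agrachev, \emph{Exponential mappings for contact sub-Riemannian structures}, J. Dynam. Control Systems 2 (1996), 321--358.

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{An} P. Angulo Ardoy, \emph{Linking curves, sutured manifolds and the Ambrose conjecture for generic 3-manifolds}, arXiv:1509.02125.

\bibitem{AGV} V. I. Arnol'd, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol. I, Birkh\"auser, 1985.

\bibitem{BBCN} D. Barilari, U. Boscain, G. Charlot and R. W. Neel, \emph{On the heat diffusion for generic Riemannian and sub-Riemannian structures}, arXiv:1310.0911.

\bibitem{BBN} D. Barilari, U. Boscain and R. W. Neel, \emph{Small-time heat kernel asymptotics at the sub-Riemannian cut locus}, J. Differential Geom. 92 (2012), 373--416.

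\bibitem{BA} G. Ben Arous, \emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 307--331.

\bibitem{Bu1} M. A. Buchner, \emph{Stability of the cut locus in dimensions less than or equal to 6}, Invent. Math. 43 (1977), 199--231.

\bibitem{Bu2} M. A. Buchner, \emph{The structure of the cut locus in dimension less than or equal to six}, Compositio Math. 37 (1978), 103--119.

\bibitem{Ch} G. Charlot, \emph{Quasi-contact S-R metrics: normal form in $\R^{2n}$, wave front and caustic in $\R^4$}, Acta Appl. Math. 74 (2002), 217--263.

\bibitem{EGK} El-H. Ch. El-Alaoui, J.-P. Gauthier and I. Kupka, \emph{Small sub-Riemannian balls on $\R^3$}, J. Dynam. Control Systems 2 (1996), 359--421.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{JM} S. Janeczko and T. Mostowski, \emph{Relative generic singularities of the exponential map}, Compositio Math. 96 (1995), 345--370.

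\bibitem{Kl} F. Klok, \emph{Generic singularities of the exponential map on Riemannian manifolds}, Geom. Dedicata 14 (1983), 317--342.

\bibitem{Le} R. L\'eandre, \emph{Majoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee}, Probab. Theory Related Fields 74 (1987), 289--294.

\bibitem{Mol} S. A. Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30 (1975), 1--63.

\bibitem{Mor} B. Morin, \emph{Formes canoniques des singularit\'es d'une application diff\'erentiable}, C. R. Acad. Sci. Paris 260 (1965), 5662--5665 and 6503--6506.

\bibitem{NS} R. W. Neel and L. Sacchelli, \emph{Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges}, arXiv:2012.12888.

\bibitem{Wa} C. T. C. Wall, \emph{Geometric properties of generic differentiable manifolds}, Lecture Notes in Math. 597, Springer, 1977, 707--774.

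\bibitem{We} A. Weinstein, \emph{The generic conjugate locus}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 299--301.

\end{thebibliography}
}

\end{document}
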